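\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MSO}{\mathrm{MSO}}

\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\scal}{scal}

\begin{document}

\title[Positive Scalar Curvature for Involutions]{Positive Scalar Curvature for Involutions on Non-Spin Manifolds}
\author{Claude}
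\date{Autonomous unpublished manuscript}


\begin{abstract}
Every closed simply connected non-spin manifold of dimension at least five carries a metric of positive scalar curvature. We prove that the metric can be chosen invariant under any given smooth involution whose fixed set has codimension at least three. The proof rests on a structure theorem for bundles of real projective spaces: in the appropriate bordism theory, such a bundle bounds with positive scalar curvature as soon as it bounds at all.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Metrics of positive scalar curvature (psc) exist on all closed simply connected non-spin manifolds of dimension $n \geq 5$, by a theorem of Gromov and Lawson \cite{GL}. Our goal is to find such a metric that is invariant under a given involution. Averaging does not achieve this, since it need not preserve the sign of the scalar curvature.

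The question of which group actions preserve a psc metric was studied by B\'erard Bergery in \cite{BB}. For effective actions of compact groups with non-abelian identity component there is no obstruction, by work of Lawson and Yau \cite{LY}. Rosenberg and Weinberger \cite{RW} consider $\Z/p$-actions on spin manifolds, and Hanke \cite{Hanke} proves a general equivariant bordism principle. As Hanke points out, a main difficulty in applying it is the lack of geometric generators for equivariant bordism groups. He obtains an analogue of the Gromov--Lawson theorem for a class of circle actions without fixed points. For semi-free circle actions, Wiemeler \cite{Wiemeler} obtains one after replacing the manifold by the connected sum of two copies. Free involutions are covered by the theorem of Rosenberg and Stolz on manifolds with fundamental group $\Z_2 = \Z/2\Z$ \cite{RS}. To our knowledge, the problem for involutions with fixed points has remained open.

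The surgery method asks for psc representatives of bordism classes of involutions, with all fixed components of codimension at least $3$. The classical representatives do not meet this requirement. For a fixed set with normal bundle $\nu$, the model $P(\nu \oplus \R)$ of Conner and Floyd \cite{CF} has a fixed component of codimension $1$ and is usually not orientable.

We work instead with the boundary of a tubular neighborhood of the fixed set. Its quotient by the involution is the projective bundle $P(\nu)$, which has a psc metric with small round fibers. The task is to show that this metric extends over a null-bordism. The bordism groups of psc metrics are not known, so they cannot be consulted directly. However, there are three geometric families of relations between projective bundles in these groups, and they turn out to be enough.

The fixed data in codimension $k$ are classified by the module spectrum $\MSO \wedge MO_k$. Splitting it reduces the problem to elements of order $2$, and these come from Wall's mod $2$ bordism theory. There we can divide out the coefficient ring and work in ordinary homology, where the relations become functional equations that are solved by Lazard's lemma on symmetric cocycles.

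Our main result, proved as Theorem \ref{thm:bounds} and Corollary \ref{cor:main}, is the following.

\begin{theorem} \label{thm:main}
Let $M$ be a closed simply connected manifold of dimension $n \geq 5$ that is not spin. Let $\tau$ be a smooth involution of $M$ all of whose fixed components have codimension at least $3$. Then $M$ has a $\tau$-invariant metric of positive scalar curvature.
\end{theorem}

The involution may preserve or reverse orientation, and nothing further is assumed about the fixed set or its normal bundle. We do not treat spin manifolds, where the equivariant Dirac index is an obstruction.

The use of transfer maps for bundles of projective spaces to produce psc metrics is due to Stolz \cite{Stolz}; see F\"uhring \cite{Fuhring} for versions in other bordism theories. Our description of fixed data by a polynomial ring and by residues follows Conner and Floyd \cite{CF} and Boardman \cite{Boardman}.

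Section \ref{sec:prelims} collects what we need about psc metrics and Wall's theory. In section \ref{sec:structure} we set up the bordism groups of projective bundles and construct the relations. In section \ref{sec:count} we count the solutions of the resulting equations and deduce that the relations are complete. Theorem \ref{thm:main} is proved in section \ref{sec:metrics}, and section \ref{sec:more} records a consequence for equivariant bordism.

\section{Preliminaries} \label{sec:prelims}

All manifolds are smooth and compact, and metrics are products near the boundary. Homology and cohomology have coefficients in $\Z_2$ unless stated otherwise. We write $\lambda$ for the tautological line bundle over any real projective space or projective bundle.

\subsection{Metrics of Positive Scalar Curvature} \label{subsec:psc}

Let a compact Lie group $K$ act isometrically on a psc manifold $(X,g)$, and let $P \to Z$ be a principal $K$-bundle. A metric on $Z$, a connection on $P$ and a number $c>0$ determine a \emph{connection metric} on $P \times_K X$ with totally geodesic fibers $(X,cg)$. Its scalar curvature is
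\[
c^{-1}\scal_X + \scal_Z - c|A|^2,
\]
where $A$ is O'Neill's tensor for $c=1$ (\cite{Besse}, Chapter 9). This increases as $c$ decreases, and it is positive for small $c$. Base metrics and connections form convex sets, so any two psc connection metrics are isotopic through psc metrics, and hence concordant. We call them \emph{standard} metrics.

Fix $\eps \in \{0,1\}$ for the rest of the paper.

\begin{definition}
An \emph{$\eps$-manifold} is a manifold $Y$ with a real line bundle $L$ and an orientation of $\det TY \otimes L^{\otimes \eps}$. The bordism group of closed $m$-dimensional $\eps$-manifolds is denoted by $\Omega^\eps_m$. When manifolds and bordisms also carry psc metrics we obtain a group $\Pos^\eps_m$.
\end{definition}

Let $\tau$ be an involution on a manifold $Q$ that is free on $\partial Q$, and let $\nu$ be the normal bundle of its fixed set. Put
\[
Q_0 = (Q \setminus \operatorname{int} D(\nu))/\tau, \qquad \text{so that} \qquad \partial Q_0 = \partial Q/\tau \sqcup P(\nu).
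\]
The line bundle of the double cover of $Q_0$ restricts to $\lambda$ on $P(\nu)$. If $Q$ is oriented and $\tau$ multiplies the orientation by $(-1)^\eps$, then this line bundle makes $Q_0$ an $\eps$-manifold, and the rank of $\nu$ is everywhere congruent to $\eps$ mod $2$.

We use two known consequences of the Gromov--Lawson construction.

\begin{theorem} \label{thm:bend}
Suppose that $Q$ has a $\tau$-invariant psc metric and that all fixed components have codimension at least $3$. Then $Q_0$ has a psc metric that restricts to the quotient metric on $\partial Q/\tau$ and to a standard metric on $P(\nu)$.
\end{theorem}

This is the bending construction of \cite{GL}, stated for arbitrary normal bundles in \cite{Hoelzel}, Theorem 2.1. It is compatible with isometric group actions; see the equivariant section of \cite{Hoelzel}, as well as \cite{BB}, Theorem 11.1, and \cite{Hanke}, section 2.

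\begin{theorem} \label{thm:extend}
Let $Y$ be an $\eps$-manifold of dimension at least $5$ such that the double cover defined by $L$ is simply connected and not spin. If $Y$ is bordant, relative to its boundary, to an $\eps$-manifold with a psc metric, then $Y$ has a psc metric with the same restriction to the boundary.
\end{theorem}

Indeed, the hypothesis says that the structure map $Y \to BSO \times \RP^\infty$ is $2$-connected. So $Y$ is obtained from the other manifold by interior surgeries of codimension at least $3$, and the surgery theorem of \cite{GL} and \cite{SY} applies. See also \cite{StolzConc}.

\subsection{Wall's Bordism Theory} \label{subsec:wall}

For a space $B$ with a line bundle $\omega$, let $\Omega_m(B;\omega)$ be the bordism group of maps $f\colon Z^m \to B$ with an orientation of $\det TZ \otimes f^*\omega$. A \emph{Wall structure} on $(Z,f)$ is a map $\alpha\colon Z \to \RP^1$ with an orientation of $\det TZ \otimes f^*\omega \otimes \alpha^*\lambda$. The resulting bordism groups are written $\W_m(B;\omega)$, and the group structure of the circle $\RP^1$ gives them products. We abbreviate $\W_* = \W_*(\mathrm{pt})$ and $\W^\eps_* = \W_*(\RP^\infty;\lambda^{\otimes\eps})$, and we let $\m \subset \W_*$ be the ideal of elements of positive degree.

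\begin{theorem}[Wall] \label{thm:wall}
\begin{enumerate}
\item Let $\rho$ be given by taking $\alpha$ constant, and $\delta$ by taking a regular preimage of $\alpha$. There is an exact sequence
\[
\Omega_m(B;\omega) \xrightarrow{2} \Omega_m(B;\omega) \xrightarrow{\rho} \W_m(B;\omega) \xrightarrow{\delta} \Omega_{m-1}(B;\omega) \xrightarrow{2} \Omega_{m-1}(B;\omega).
\]
\item $\W_*$ is a polynomial algebra over $\Z_2$ with one generator in each degree $d \geq 4$ not of the form $2^b-1$.
\item $\W_*(B;\omega)$ is a free $\W_*$-module, and the fundamental class identifies its quotient by $\m \W_*(B;\omega)$ with $H_*B$.
\end{enumerate}
\end{theorem}

References are \cite{Wall} and \cite{Stong}, Chapters VIII and IX. The theory is represented by $\MSO \wedge \Sigma^{-1}\RP^2$, which gives (1). This spectrum is a wedge of suspensions of $H\Z_2$, so its Atiyah--Hirzebruch spectral sequences collapse, which gives (3).

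\section{Structure Results on Projective Bundles} \label{sec:structure}

Let $O(2)$ act on $\CP^2$, with $SO(2)=U(1)$ multiplying the last coordinate and one reflection acting by complex conjugation. This action preserves the orientation and the Fubini--Study metric, and every reflection fixes a copy of $\RP^2$. We consider three kinds of bundles $Y \to Z$ with a line bundle $L$ on $Y$:
\begin{enumerate}
\item[(R)] $Y = P(V)$, where $V$ has even rank $N \geq 4$, and $L$ is pulled back from $Z$;
\item[(C)] $Y$ is a $\CP^2$-bundle with structure group $O(2)$, and $L$ is pulled back from $Z$;
\item[(F)] $Y = P(\nu)$, where $\nu$ has rank $k \geq 3$ with $k \equiv \eps$ mod $2$, and $L = \lambda$.
\end{enumerate}
The vertical tangent bundle of $P(V)$ has determinant $\lambda^{\otimes \operatorname{rank} V} \otimes \det V$. So in each case $\det TY \otimes L^{\otimes\eps}$ is the pullback of $\det TZ \otimes \omega$, where $\omega$ is $\det V \otimes L^{\otimes \eps}$, $L^{\otimes \eps}$ or $\det \nu$ respectively. With $N$ and $k$ as above, put
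\begin{align*}
E_m = {}& \bigoplus_N \Omega_{m-N+1}(BO_N \times \RP^\infty;\omega) \ \oplus\ \Omega_{m-4}(BO_2 \times \RP^\infty;\omega) \\
&\oplus \bigoplus_k \Omega_{m-k+1}(BO_k;\omega),
\end{align*}
and define $\E_m$ in the same way with $\W$ in place of $\Omega$. Passing to total spaces gives homomorphisms
\[
T\colon E_m \to \Omega^\eps_m, \qquad T\colon \E_m \to \W^\eps_m, \qquad \Theta\colon E_m \to \Pos^\eps_m,
\]
the last one by means of standard metrics. The maps $T$ commute with $\rho$ and $\delta$, and the second is $\W_*$-linear. Since $\E_m$ is a $\Z_2$-vector space, signs play no role on $\E_m$ or on the image of $\delta$.

\begin{definition}
A \emph{relation} is an element $z \in \E_m$ with $Tz = 0$ and $\Theta\delta z = 0$.
\end{definition}

Our aim is to show that for $m \geq 5$ the first condition implies the second. If $a$ is a class of kind (R) or (C) with trivial $L$, we regard $Ta$ as an element of $\W_*$. For $y \in \W^\eps_*$ we then write $a \times y \in \E_*$ for the product bundle, with line bundle coming from $y$.

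\begin{lemma} \label{lem:easyrel}
The following elements are relations.
\begin{enumerate}
\item $[P(V),L] + [P(V \otimes \xi),L]$, for a bundle of kind (R) and a line bundle $\xi$ on $Z$.
\item $(Ta) \cdot v + a \times Tv$, for $a$ as above and any $v \in \E_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the two bundles are isomorphic, and a flat connection on $\xi$ identifies their connection metrics. In (2) let $a$ and $v$ have connected bases $Z_a, Z_v$ and fibers $X_a, X_v$. Both terms have the same total space, an $(X_a \times X_v)$-bundle over $Z_a \times Z_v$. Applying $\delta$ to either term restricts this bundle to the same hypersurface of $Z_a \times Z_v$. A psc connection metric with fiber $X_a \times X_v$ is standard for both terms.
\end{proof}

The third family of relations comes from involutions. Let $(X,K)$ be $(\RP^{N-1},O(N))$ with $N \geq 4$ even, or $(\CP^2,O(2))$. Let $h \in K$ have order $2$ and commute with a closed subgroup $H$. Over a closed manifold $Z$ take a principal $H$-bundle $P$, a vector bundle $\nu'$ of rank $k' \geq 1$, and a line bundle $L$. Give
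\[
Q = (P \times_H X) \times_Z D(\nu')
\]
the involution $\tau = (h,-1)$, and let $\nu$ be the normal bundle of its fixed set. Then $Y = \partial Q/\tau$ is the $X$-bundle over $P(\nu')$ associated with the homomorphism $H \times \Z_2 \to K$ that sends the generator of $\Z_2$ to $h$. Let $\lambda'$ be the pullback to $Y$ of the tautological bundle of $P(\nu')$.

\begin{lemma} \label{lem:invrel}
\begin{enumerate}
\item If all ranks of $\nu$ are even and at least $4$, then $[P(\nu),L] + [Y,L]$ is a relation.
\item If all ranks of $\nu$ are at least $3$ and congruent to $\eps$, then $[P(\nu),\lambda] + [Y,\lambda']$ is a relation.
\end{enumerate}
Here $Z$ carries any Wall structure twisted by the orientation bundle of the fibers of $Q \to Z$, tensored with $L^{\otimes\eps}$ in case (1).
\end{lemma}
\begin{proof}
Equip $Q_0$ with the pullback of $L$ in case (1), and with the line bundle of its double cover in case (2). By the parity assumptions it inherits a Wall structure, so it is a bordism between the two total spaces.

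Now restrict everything to the hypersurface $\delta Z$. Give $D^{k'}$ an $O(k')$-invariant metric of non-negative scalar curvature. Then $X \times D^{k'}$ is psc, so $Q$ has a $\tau$-invariant psc connection metric. The induced metric on $Y$ is a connection metric for $Y \to P(\nu')$, with the pulled back connection, and is therefore standard. Theorem \ref{thm:bend} provides the required psc bordism.
\end{proof}

Next we use Lemma \ref{lem:easyrel}(2) to dispose of the coefficient ring. For this we need suitable generators.

\begin{lemma} \label{lem:gens}
There are classes $a_d$ with trivial $L$ such that the $x_d = Ta_d$ are polynomial generators of $\W_*$. One may take $a_4 = \CP^2$, and $a_d$ of kind (R) for $d \geq 5$.
\end{lemma}
\begin{proof}
The case $d=4$ is clear. For $d \geq 5$ it suffices to find a bundle on whose total space some Stiefel--Whitney number that vanishes on $\m^2$ is nonzero. Write $z = w_1(\lambda)$. Integration along the fiber of $P(V)$ takes $z^j$ to the dual class $\bar w_{j-N+1}(V)$. By Theorem \ref{thm:wall}(3), every homology class of $BO_N$ occurs as a base.

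Suppose that $d$ is not of the form $2^b$ or $2^b-1$. Then $d-1$ has a binary digit $0$ in some position $i \geq 1$ below its leading digit. Take $N = 2^i+2$ and $V = \xi \oplus \R^{N-1}$ with $x = w_1(\xi)$. The power sum class $s_d$ of $P(V)$ is $(z+x)^d + z^d$. Its fiber integral is $\bigl(\binom{d-1}{N-2}+1\bigr)x^{d-N+1} \neq 0$.

Suppose that $d = 2A \geq 8$ is a power of $2$. Since $w_1^2=0$ on Wall manifolds, the number $w_2^A$ vanishes on $\m^2$. For $N=4$, classes of degree $d$ from the base vanish, and this leaves $w_2(P(V))^A = w_1(V)^A z^A$. The fiber integral is $w_1^A \bar w_{A-3} \neq 0$.
\end{proof}

\begin{proposition} \label{prop:normalize}
Let $\sigma\colon \E_n \to \Z_2$ be a linear map that vanishes on relations. There is a linear map $\gamma\colon \W_n^\eps \to \Z_2$ such that $\sigma + \gamma T$ vanishes on $(\m\E_*)_n$ and on all classes $a_d \times y$.
\end{proposition}
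\begin{proof}
Define $\gamma$ on $(\m \W^\eps_*)_n$ by $\gamma(\sum x_d y_d) = \sum \sigma(a_d \times y_d)$. Since $\W^\eps_*$ is free over a polynomial ring, all syzygies among the $x_d$ are Koszul syzygies. So $\gamma$ is well defined provided that $\sigma(a_d \times x_{d'}y) = \sigma(a_{d'} \times x_d y)$. This is Lemma \ref{lem:easyrel}(2) for $a=a_d$ and $v = a_{d'} \times y$. The same lemma gives $\sigma(x_d v) = \sigma(a_d \times Tv) = \gamma T(x_d v)$ for every $v$. Extend $\gamma$ to $\W_n^\eps$ arbitrarily.
\end{proof}

We may therefore work in $\E_*/\m\E_*$, which is a sum of homology groups. Under Whitney sum,
\[
R = \bigoplus_{k \geq 0} H_*BO_k = \Z_2[\beta_0,\beta_1,\beta_2,\ldots],
\]
where $\beta_i$ is the generator $e_i$ of $H_iBO_1$. We call $k$ the \emph{weight}, and we give $\beta_i$ \emph{degree} $i+1$. Thus a class of degree $d+1$ has a projective bundle of dimension $d$. Let $J\colon R \to \Z_2$ be the ring map with $J(\beta_i) = 1$ for all $i$; it is evaluation of the total class $\bar w$. If a bundle $V$ represents a class $w$ of degree $d+1$, then $(P(V),\lambda)$ represents
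\[
\pi(w) = J(w)\beta_d.
\]
Put
\[
u = \beta_0, \qquad q = \beta_1^2 + u^4, \qquad r_i = \beta_{i+2} + \beta_i u^2 \quad (i \geq 0).
\]
The elements $q$ and $r_i$ lie in $\ker J$, and all terms of each have weights of the same parity. Call the monomials $u^a$ and $\beta_1 u^a$ \emph{plain}. In every degree at least $2$ there is exactly one plain monomial of each weight parity, and in degree $1$ there is only $u$.

The products of a plain monomial with a monomial in $q$ and the $r_i$ form a basis of $R$, because their terms of lowest weight run through the monomials in the $\beta_i$. We call this the \emph{adapted basis}. For the same reason, the classes of weight at least $k$ and of given parity are spanned by the adapted basis elements that they contain.

In Lemma \ref{lem:invrel}, let $Z$ represent a product class $b \times w \in H_*(BH \times BO_{k'})$. Then $\nu$ represents $\mathrm{fix}(b)\, w$, where $\mathrm{fix}(b) \in R$ is the class of the fixed data of $h$ on the $X$-bundle over $b$. The base of $Y$ represents the image of $b \times \pi(w) \in H_*B(H \times \Z_2)$. We will use the following cases, in which $O(1)$ is the subgroup of $K$ acting on the first coordinate.

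\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
 & $X$ & $h$ & $H$ & $b$ & $\mathrm{fix}(b)$ \\
\hline
(i) & $\RP^3$ & $\operatorname{diag}(1,1,1,-1)$ & $O(1)$ & $e_i$ & $r_i$ \\
(ii) & $\RP^3$ & $\operatorname{diag}(1,1,-1,-1)$ & $1$ & $1$ & $0$ \\
(iii) & $\CP^2$ & $\operatorname{diag}(-1,-1)$ & $1$ & $1$ & $q$ \\
(iv) & $\CP^2$ & $\operatorname{diag}(1,-1)$ & $O(1)$ & $e_i$ & $g_i$ \\
\hline
\end{tabular}
\end{center}

In (i) the fixed set consists of a section with normal bundle $\xi \oplus \R^2$, where $\xi$ is the line bundle associated with $H$, and of $P(\xi \oplus \R^2)$ with normal bundle $\lambda$. In (ii) it consists of two circles with isomorphic normal bundles. In (iii) it consists of a point and a line with normal bundle $\mathcal{O}(1)$. Row (iv) defines $g_i$. This class has weight $2$, and $J(g_i) = 0$ because $(P(\nu),\lambda)$ bounds for any involution on a closed manifold. For $i=0$ the fixed set is $\RP^2$ with normal bundle $T\RP^2$. Since $\beta_1^2, \beta_2 u$ is the basis dual to $w_2, w_1^2$, we get
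\begin{equation} \label{eq:g0}
g_0 = \beta_1^2 + \beta_2 u = q + r_0 u.
\end{equation}

\section{A Dimension Count} \label{sec:count}

We first study the relations that involve only the kinds (R) and (C). Fix $d \geq 5$. Let $\psi$ be a functional on the classes in $R$ of even weight and degree $d+1$ that is zero in weight $2$. Its restriction to weight $N$ is a symmetric polynomial $\psi_N(t_1,\ldots,t_N) \in H^{d-N+1}BO_N$. Let $\psi'$ be a functional on $H_{d-4}BO_2$, and let $\zeta \in H_{d-4}BO_2$ be the image of $e_{d-4}$ under the inclusion of the center. Consider the equations
\begin{align}
\psi_N(t_1+y,\ldots,t_N+y) &= \psi_N(t_1,\ldots,t_N), \label{eq:translate} \\
\psi(ab) &= \psi(\pi(a)b) + \psi(a\pi(b)), \label{eq:blowup} \\
\psi(qw) &= J(w)\,\psi'(\zeta), \label{eq:q} \\
\psi(g_i w) &= J(w)\,\psi'(e_i \times e_{d-4-i}). \label{eq:conj}
\end{align}
Here $a$ and $b$ have odd weight, $w$ has positive even weight, and all are homogeneous of suitable degrees.

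These equations express the vanishing of $(\psi,\psi')$ on the homology classes of relations. Equation \eqref{eq:translate} comes from Lemma \ref{lem:easyrel}(1). Equations \eqref{eq:q} and \eqref{eq:conj} come from Lemma \ref{lem:invrel}(1) in cases (iii) and (iv). Equation \eqref{eq:blowup} is automatic if $a$ or $b$ has weight $1$, since $\psi_2 = 0$. Otherwise let $U$ and $V$ represent $a$ and $b$, and apply Lemma \ref{lem:invrel}(1) to $P(U \oplus V)$, with $h = (1,-1)$ and $\nu'$ a trivial line. The fixed component $P(U)$ has normal bundle $(\lambda \otimes V) \oplus \R$. By \eqref{eq:translate} we may replace this by $V \oplus \lambda$, which represents $\pi(a)b$. The component $P(V)$ is treated in the same way.

Let $\Sol_d$ be the vector space of all $\psi$ that satisfy \eqref{eq:translate}--\eqref{eq:conj} for some $\psi'$. To bound its dimension we need a fact about polynomials.

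\begin{lemma} \label{lem:lazard}
Consider the symmetric homogeneous polynomials $G \in \Z_2[x,z]$ of degree $m$ that are divisible by $x^2z^2$ and for which $G(x+y,z+y)+G(x,z)$ contains no monomial divisible by $x^2z^2$. They form a space of dimension at most $1$. If $m$ is a power of $2$, any such $G$ is a multiple of $(xz)^{m/2}$.
\end{lemma}
\begin{proof}
Write $G = P_0^2 + xP_1^2 + zP_2^2 + xzP_3^2$, with each $P_i$ divisible by $xz$. With $P_i' = P_i(x+y,z+y)$ we have
\[
G(x+y,z+y) = (P_0'+yP_3')^2 + xP_1'^2 + zP_2'^2 + y(P_1'+P_2')^2 + (xz+xy+yz)P_3'^2.
\]
Sort the monomials by the parities of their exponents. It follows that $P_3'$ and $P_1'+P_2'$ contain no monomial divisible by $xz$, and setting $y=0$ gives $P_3=0$ and $P_1=P_2$. So $G$ is $P^2$ or $(x+z)P^2$, according to the parity of $m$. Here $P$ is symmetric and divisible by $xz$, and $P(x+y,z+y)+P(x,z)$ contains no monomial divisible by $xz$. The last condition means that
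\[
P(x+y,z+y) + P(x,z) + P(x+y,y) + P(y,z+y) + P(y,y) = 0.
\]
Setting $z=y$ gives $P(x+y,y) = P(x,y)+P(y,y)$. Substituting this back,
\[
P(x+y,z+y) = P(x,z)+P(x,y)+P(y,z)+P(y,y).
\]
Replacing $z$ by $z+y$ now yields
\[
P(x+y,z) + P(x,y) = P(x,y+z) + P(y,z).
\]
Thus $P$ is a symmetric $2$-cocycle. By Lazard's lemma (\cite{Lazard}, Lemme 3), these form a space of dimension $1$ in each degree at least $2$, spanned in degree $2^b$ by $(xz)^{2^{b-1}}$.
\end{proof}

\begin{proposition} \label{prop:count}
For $d \geq 5$ we have $\dim \Sol_d \leq 1$, and $\Sol_d = 0$ if $d = 2^b-1$.
\end{proposition}
\begin{proof}
Let $\psi \in \Sol_d$. Taking $a$ of weight $3$ in \eqref{eq:blowup} shows inductively that $\psi_4$ determines $\psi$. In rank $4$, translation by $y$ fixes $w_1$ and sends $w_2$ to $w_2+w_1y$ and $w_3$ to $w_3+w_1y^2$. So for $d=5,6$ equation \eqref{eq:translate} forces $\psi_4$ to be a multiple of $w_1^{d-3}$. From now on assume $d \geq 7$.

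\emph{Step 1: a formula for $\psi$.} By \eqref{eq:q} and \eqref{eq:blowup}, $\psi$ vanishes on $qw$ and on $r_iw$ whenever $J(w) = 0$. Hence it vanishes on every adapted basis element with at least two factors among $q$ and the $r_i$. It is therefore determined by its values on the elements $p$, $qp$ and $r_ip$ for $0 \leq i \leq d-3$, where in each case $p$ denotes the plain monomial of the appropriate degree and parity.

Given $c,\kappa \in \Z_2$ and a polynomial $\chi(x,z) = \sum_l \chi_l x^l z^{d-l}$, define a functional $\Psi$ in even weights by
\begin{equation} \label{eq:residue}
\Psi_N(t_1,\ldots,t_N) = \Res \frac{\bigl(c+\kappa\binom{N}{2}\bigr)z^d + \sum_s \chi(t_s,z)}{\prod_s (z+t_s)}.
\end{equation}
Here $\Res$ is the coefficient of $z^{-1}$ in the expansion at $z = \infty$. With $f(i) = \chi_0 + \cdots + \chi_i$, this says that
\[
\Psi(\beta_{i_1}\cdots\beta_{i_N}) = c + \kappa\binom{N}{2} + f(i_1) + \cdots + f(i_N).
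\]
Since $\binom{N+N'}{2} = \binom{N}{2}+\binom{N'}{2}+NN'$, the functional $\Psi$ vanishes on any product of two elements of $\ker J$ that each have a single weight parity. Moreover, writing $(x+z)\chi = \sum_l G_l x^l z^{d+1-l}$, we find
\begin{equation} \label{eq:values}
\Psi(qp) = \kappa, \qquad \Psi(r_ip) = \kappa + f(i+2)+f(i) = \kappa + G_{i+2}.
\end{equation}
So we can choose $\kappa$, then $\chi$, then $c$ in such a way that $\Psi = \psi$. By \eqref{eq:values}, the polynomial
\[
G = \sum_{l=2}^{d-1} G_l x^l z^{d+1-l}
\]
depends only on $\psi$, and it does so linearly.

\emph{Step 2: $G$ satisfies the hypotheses of Lemma \ref{lem:lazard}.} The condition $\psi_2=0$ says that $f(i)+f(d-1-i) = c+\kappa$ for all $i$. Hence $G$ is symmetric. If $d$ is odd, then $i=(d-1)/2$ gives $c+\kappa = 0$, and it follows that the middle coefficient $G_{(d+1)/2}$ vanishes.

The residue at infinity is unchanged by the substitution $z \mapsto z+y$. So the coefficient of $y^a$ in $\psi_N(t_1+y,\ldots,t_N+y)$ is again of the form \eqref{eq:residue}, with $d-a$ in place of $d$. Its data are $c\binom{d}{a}$, $\kappa\binom{d}{a}$, and the coefficient of $y^a$ in $\chi(x+y,z+y)$. By \eqref{eq:translate} this functional is zero for $a>0$.

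Evaluating it on $qp$ gives $\kappa\binom{d}{a} = 0$ whenever $a>0$ and $d-a \geq 5$. If $d \geq 7$ is not a power of $2$, one of these binomial coefficients is odd, and so $\kappa=0$. In every case, therefore, $\kappa\binom{d}{a}=0$ for $0<a<d$. Evaluating on the $r_ip$ now shows that $(x+z)\chi(x+y,z+y)$ contains no monomial divisible by $x^2z^2y$. The terms of $(x+z)\chi$ omitted from $G$ have degree at most $1$ in $x$ or in $z$, and so do their translates. Thus Lemma \ref{lem:lazard} applies to $G$. If $d=2^b-1$, the vanishing of the middle coefficient gives $G=0$.

\emph{Step 3: $G$ determines $\psi$.} Suppose that $G=0$. Then we may take $\chi=0$ in Step 1, so in each weight $\psi$ is a multiple of $J$. Since $g_i$ has pure weight $2$ and $J(g_i)=0$, the left side of \eqref{eq:conj} vanishes. Taking $w$ plain, we get $\psi'(e_i \times e_j) = 0$ for all $j \geq 1$ with $i+j=d-4$. These classes span $H_{d-4}BO_2$, so $\psi'=0$. Now \eqref{eq:q} gives $\kappa=0$, and $\psi_2=0$ gives $c=0$.
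\end{proof}

We can now bring in the bundles of kind (F).

\begin{theorem} \label{thm:complete}
For $n \geq 5$, every $z \in \E_n$ with $Tz=0$ satisfies $\Theta\delta z=0$.
\end{theorem}
\begin{proof}
It suffices to show that any linear map $\sigma\colon \E_n \to \Z_2$ that vanishes on relations factors through $T$. By Proposition \ref{prop:normalize} we may assume that $\sigma$ is a functional on homology and vanishes on all $a_d \times y$. Define $\psi^{(d)}(a) = \sigma(a \times e_{n-d})$ on classes of kind (R), and define $\psi'^{(d)}$ in the same way on classes of kind (C). Let $\varphi$ be the restriction of $\sigma$ to kind (F).

Let $d \geq 5$. Then $\psi^{(d)} \in \Sol_d$, and we claim that it is zero. For $d=2^b-1$ this is Proposition \ref{prop:count}. Otherwise consider the functional that assigns to a bundle with trivial $L$ the coefficient of $x_d$ in its total space. It depends only on the homology class of the base and vanishes on relations, so it defines an element of $\Sol_d$. This element is nonzero on $a_d$, and hence spans $\Sol_d$. Since $\psi^{(d)}(a_d)=0$, the claim follows.

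Equation \eqref{eq:conj} now gives $\psi'^{(d)}=0$ for $d \geq 5$, and $\psi'^{(4)}=0$ because $a_4=\CP^2$. So $\sigma$ vanishes on kind (C). On kind (R) only $d=3$ and $d=4$ remain, and there $\sigma$ is given by a class
\[
c_3\, t^{n-3} + c_4\, w_1 t^{n-4} \in H^{n-3}(BO_4 \times \RP^\infty), \qquad t = w_1(L).
\]

We apply Lemma \ref{lem:invrel}(2) several times. First take case (ii), with $w$ plain of degree $n-2$ and weight congruent to $\eps$. Then $Y$ is $P(\R^2 \oplus 2\lambda')$ over a base representing $e_{n-3}$, and we obtain $c_3=0$.

Next, cases (iii) and (iv) give
\begin{equation} \label{eq:phiq}
\varphi(qw) = 0 = \varphi(g_0w)
\end{equation}
for all $w$ of positive weight congruent to $\eps$. Take $w$ plain; this is possible because its degree $n-3$ is at least $2$. By \eqref{eq:g0} we get $\varphi(r_0uw)=0$. On the other hand, case (i) identifies $\varphi(r_0 \cdot uw)$ with the value of $\sigma$ on $P(\R^3 \oplus \lambda')$ over $e_{n-3}$, which is $c_3+c_4$. Hence $c_4=0$, and $\sigma$ vanishes on kind (R).

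Case (i) now gives $\varphi(r_iw)=0$ for all $w$ of weight at least $2$ and not congruent to $\eps$. Together with \eqref{eq:phiq}, this shows that $\varphi$ vanishes on every adapted basis element in its domain except the plain one. So $\varphi$ is a multiple of $J$. Finally, consider the composite of $T$ with the fundamental class map $\W^\eps_n \to H_n\RP^\infty = \Z_2$. It equals $J$ on kind (F). It vanishes on kinds (R) and (C), where $L$ comes from a base of dimension less than $n$. Thus $\sigma$ is a multiple of this composite.
\end{proof}

\section{Invariant Metrics} \label{sec:metrics}

It remains to pass from Wall's theory to oriented bordism. The summands of kind (F) in $E_{n-1}$ are
\[
\Omega_{n-k}(BO_k;\det) \cong \pi_n(\MSO \wedge MO_k).
\]

\begin{lemma} \label{lem:split}
As an $\MSO$-module spectrum, $\MSO \wedge MO_k$ is a wedge of suspensions of $\MSO$ and of $\MSO \wedge \RP^2$. Summands of the first type occur only for $k=2m$, and they are generated by the products
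\begin{equation} \label{eq:products}
\prod_{j=1}^m \bigl(\CP^{2i_j-1},\mathcal{O}(1)\bigr), \qquad i_1 \geq \cdots \geq i_m \geq 1.
\end{equation}
\end{lemma}
\begin{proof}
All torsion in $\widetilde H_*(MO_k;\Z)$ has order $2$, as for $BO_k$. The reduced rational cohomology is zero for odd $k$. For $k=2m$ it is $Ue \cdot \mathbb{Q}[p_1,\ldots,p_m]$, where $U$ and $e$ are the twisted Thom and Euler classes. On the maximal torus, $e \cdot \Z[p_1,\ldots,p_m]$ has as a basis the monomial symmetric functions with all exponents odd. These are dual to the classes \eqref{eq:products}, which therefore form a basis of the integral homology modulo torsion.

Each homology class of order $2$ is a Bockstein. By Theorem \ref{thm:wall} it is represented by a class in the image of $\delta$, which has order $2$ and so extends over a mod $2$ Moore spectrum. Choosing a basis of the torsion, we obtain a map of $\MSO$-modules from a wedge of the stated form to $\MSO \wedge MO_k$. It becomes an equivalence after applying $H\Z \wedge_{\MSO} -$. Both modules are connective, so it is an equivalence.
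\end{proof}

\begin{lemma} \label{lem:onto}
For $n \geq 5$ we have $\Omega^\eps_n = T(E_n) + 2\Omega^\eps_n$, and every class in $\Omega^\eps_n$ has a psc representative.
\end{lemma}
\begin{proof}
The image of $T\colon \E_{n+1} \to \W^\eps_{n+1}$ contains $(\m\W^\eps_*)_{n+1}$ by Lemma \ref{lem:gens}. It also maps onto $H_{n+1}\RP^\infty$, as one sees from a plain monomial of kind (F). So this map is onto. Applying $\delta$ shows that $T(E_n)$ contains all elements of order $2$.

If $\eps=1$ there is nothing more to prove, since the automorphism $-1$ of $L$ reverses the orientation and so $2\Omega_n^1=0$. If $\eps=0$, then $\Omega^0_n = \Omega_n^{SO} \oplus \widetilde\Omega_n^{SO}(\RP^\infty)$. The second summand is isomorphic to the unoriented bordism group in degree $n-1$ \cite{Atiyah}, so it is killed by $2$. The torsion of $\Omega^{SO}_*$ is also killed by $2$. Modulo torsion and modulo $2$, the ring $\Omega_*^{SO}$ is generated by any manifolds of dimensions $4i$ with odd Pontryagin number $s_i(p)$ \cite{Stong}. The bundle $\CP(\mathcal{O}(1) \oplus \mathbb{C}^2)$ over $\CP^{2i-2}$ is of kind (C) and has $s_i(p) = \pm(2i+1)$. Its product with any oriented manifold is again of kind (C). This proves the first assertion. The second follows because every class in $\Omega_n^{SO}$ has a psc representative \cite{GL}.
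\end{proof}

\begin{theorem} \label{thm:bounds}
Let $n \geq 5$, and let $x \in E_{n-1}$ be a sum of classes of kind (F). If $Tx = 0$ in $\Omega^\eps_{n-1}$, then $\Theta x = 0$ in $\Pos^\eps_{n-1}$.
\end{theorem}
\begin{proof}
We first reduce to the case $2x=0$. By Lemma \ref{lem:split}, $x$ is the sum of an element killed by $2$ and of products of oriented manifolds $Z$ with classes \eqref{eq:products}. The latter occur only for $\eps=0$, and they have $m \geq 2$. For each such product consider
\[
Q = Z \times \CP^{2i_1} \times \cdots \times \CP^{2i_m},
\]
with the involution that negates one coordinate in each projective factor. It has an invariant psc metric, and its fixed components have even codimension at least $2m \geq 4$. By Theorem \ref{thm:bend}, its fixed data lie in the kernels of both $T$ and $\Theta$. One fixed component is the given product. The normal bundle of every other component has a trivial line as a summand, and reflection in this line shows that its class is killed by $2$. Subtracting the fixed data of these manifolds $Q$, we may assume $2x=0$.

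Write $x=\delta z$ with $z \in \E_n$. Then $\delta Tz = Tx = 0$, so $Tz$ lies in the image of $\rho$. By Lemma \ref{lem:onto} there is $v \in E_n$ with $Tz = \rho Tv = T\rho v$. Theorem \ref{thm:complete} applies to $z+\rho v$, and since $\delta\rho=0$ we conclude that $\Theta x = \Theta\delta(z+\rho v) = 0$.
\end{proof}

\begin{corollary} \label{cor:main}
Theorem \ref{thm:main} holds.
\end{corollary}
\begin{proof}
Orient $M$, and let $\tau$ multiply the orientation by $(-1)^\eps$. Let $\nu$ be the normal bundle of the fixed set $F$. Since its ranks are at least $3$, the disk bundle $D(\nu)$ has an invariant psc connection metric whose fibers are rotationally symmetric psc disks. It induces a standard metric $g$ on $P(\nu) = \partial M_0$.

By Theorem \ref{thm:bounds}, $(P(\nu),g)$ bounds an $\eps$-manifold $Y_1$ with a psc metric. By Lemma \ref{lem:onto}, the closed $\eps$-manifold $M_0 \cup -Y_1$ is bordant to a psc manifold $Y_2$. Hence $M_0$ is bordant to $Y_1 \sqcup Y_2$ relative to its boundary.

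The double cover of $M_0$ is homotopy equivalent to $M \setminus F$, which is simply connected by general position. As $M$ is simply connected and not spin, it contains a $2$-sphere on which $w_2$ is nonzero. This sphere can be moved off $F$, so $M \setminus F$ is not spin either. By Theorem \ref{thm:extend}, $g$ extends to a psc metric on $M_0$. Lifting this metric to the double cover and attaching $D(\nu)$ gives an invariant psc metric on $M$.
\end{proof}

\section{Further Results} \label{sec:more}

The hypotheses on $\pi_1$ and $w_2$ entered only in the last paragraph above. Without them, the argument still supplies psc representatives for equivariant bordism classes, which is the input required by the bordism principle of \cite{Hanke}.

\begin{corollary}
Consider oriented manifolds with an involution that multiplies the orientation by $(-1)^\eps$ and has all fixed components of codimension at least $3$. In dimensions $n \geq 5$, every closed such manifold is bordant, through such a manifold, to one with an invariant psc metric.
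\end{corollary}
\begin{proof}
Construct $Y_1$, $Y_2$ and the relative bordism from $M_0$ to $Y_1 \sqcup Y_2$ as in the proof of Corollary \ref{cor:main}. Pass to the double covers defined by $L$ and attach $D(\nu) \times [0,1]$. The result is an equivariant bordism with fixed set $F \times [0,1]$. One end is $M$. The other is the union of $D(\nu)$ with the double cover of $Y_1 \sqcup Y_2$, and it carries an invariant psc metric.
\end{proof}

\end{document}
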